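\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{{\bf R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{{\cal K}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\begin{center}
{\LARGE \bf A Mean Error Bound for the Simulation\\[4pt] of Hybrid Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent This paper shows that standard integrators keep their full order,
on average over initial points, when they are applied to hybrid systems with
grazing and simultaneous events. For an analytic system whose transitions
compress volume by a bounded factor, a simulation with tolerance $\eps$ has
mean error $O(\eps)$ through any fixed number of events. It finds the wrong
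sequence of events only on a set of measure $O(\eps)$. No transversality or
stability of trajectories is assumed. For $C^\infty$ systems every exponent
below one is attained, and for systems with polynomial flows and data the
constant grows at most exponentially with the length of the run. We apply the
result to colliding balls and show that its order cannot be improved.
\end{abstract}

\section*{A Definition of Simulation Error}

The numerical solution of a smooth equation $\dot x=f(x)$ rests on a uniform
estimate: a method of order $p$ with step size $\Delta$ makes an error
$O(\Delta^p)$ on a bounded time interval. Models of impacts, switching
controllers and spiking neurons interrupt the flow with discrete events. Back,
Guckenheimer and Myers \cite{bgm} described such hybrid systems by an atlas of
charts and patches, designed so that ordinary integrators and root finders
apply unchanged. They gave no error estimate, and they left for later work the
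trajectories that approach a corner of a patch or run nearly parallel to its
boundary. Near these trajectories an arbitrarily small error can change the
sequence of events, so no uniform estimate exists. Our objective is to show
that the classical estimate returns when the error is averaged over initial
points.

We use an autonomous form of the model in \cite{bgm}, with one transition map
for each boundary function. For each $\alpha$ in a finite index set there is an
open {\em chart} $V_\alpha\subset\R^n$. It carries a vector field $f_\alpha$
with flow $\phi^\alpha_t$ and finitely many {\em boundary functions}
$h_{\alpha,i}$, from which the target values have been subtracted. Put
$\dot h_{\alpha,i}=\nabla h_{\alpha,i}\cdot f_\alpha$ and
\begin{align*}
K_\alpha(\eps)&=\{x\in V_\alpha : h_{\alpha,i}(x)\ge-\eps\ \mbox{ for all } i\},
\qquad K_\alpha=K_\alpha(0),\\
S_{\alpha,i}&=\{x\in K_\alpha : h_{\alpha,i}(x)=0,\ \dot h_{\alpha,i}(x)\le0\}.
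\end{align*}
We call $K_\alpha$ the {\em patch} and $S_{\alpha,i}$ the {\em transition set}
of its $i$th face. Each face has a destination $\beta=\beta(\alpha,i)$ and a
{\em transition map} $R_{\alpha,i}$, defined near $S_{\alpha,i}$, which sends
$S_{\alpha,i}$ into $K_\beta$. All these data are $C^\infty$. We omit $\alpha$
when it is clear, and $|\cdot|$ is the maximum norm.

At a point $y\in S_{\alpha,i}$ with $\dot h_i(y)<0$, the linearized effect of a
transition is the {\em saltation matrix} \cite{kong}
\[
\Xi(y)=DR_i(y)+\frac{\big(f_\beta(R_i(y))-DR_i(y)f_\alpha(y)\big)\nabla h_i(y)^T}{\dot h_i(y)} .
\]
It agrees with $DR_i$ on the tangent space of the face and sends $f_\alpha(y)$
to $f_\beta(R_i(y))$. We make two hypotheses.
\begin{itemize}
\item[(H1)] Each $K_\alpha(\eps_0)$ is compact, for some $\eps_0>0$. At every
point of $K_\alpha$, a boundary function that vanishes has nonzero gradient,
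and any two that vanish have linearly independent gradients.
\item[(H2)] There is $\kappa>0$ such that $|\det\Xi(y)|\ge\kappa$ wherever
$\Xi(y)$ is defined.
\end{itemize}
The first concerns only the shape of the patches. The second limits the
compression of volume at an event. The flow may have tangencies of any order
with the boundary, the norm of $\Xi$ may be unbounded, and the transitions that
meet at a corner need not be compatible.

Fix a final time $T>0$ and a number of events $N\ge1$. An
{\em $\eps$-trajectory} from $x\in K_\alpha$ is a sequence of at most $N$
{\em epochs}. Epoch $k$ has an index $\alpha_k$ and a continuous curve
$\gamma_k:[t_k,t_{k+1}]\to K_{\alpha_k}(\eps)$ with endpoint
$y_k=\gamma_k(t_{k+1})$. Here $\alpha_0=\alpha$ and
$0=t_0\le t_1\le\cdots\le T$, and three properties are required:
\begin{itemize}
\item $|\gamma_0(0)-x|\le\eps$, and for $s\le t\le s+1$ in epoch $k$,
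\[
\Big|\gamma_k(t)-\gamma_k(s)-\int_s^t f_{\alpha_k}(\gamma_k(r))\,dr\Big|\le\eps .
\]
\item Each epoch ends with an {\em event}, except that the last may end at time
$T$ without one. An event has a designated face $i$ with $h_i(y_k)\le\eps$ and
$\dot h_i(y_k)\le\eps$.
\item If another epoch follows, then $\alpha_{k+1}=\beta(\alpha_k,i)$ and
$|\gamma_{k+1}(t_{k+1})-R_i(y_k)|\le\eps$.
\end{itemize}
By compactness $R_i(y_k)$ is defined when $\eps$ is small. The definition
allows errors of size $\eps$ in integration, root finding and transitions,
chosen in the worst possible way. It also allows shallow crossings to be missed
and near misses to be reported as events.

An $\eps$-trajectory is {\em full} if it has $N$ events or ends at $T$ without
an event. Exact trajectories are the case $\eps=0$. A full exact trajectory
exists from every point, since a solution can leave $K_\alpha$ only through a
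transition set. The {\em distance} between two full $\eps$-trajectories from
$x$ is $1$ if their sequences of faces differ, and otherwise it is
\[
\min\Big\{1,\ \max_k\big(|t_{k+1}-t'_{k+1}|+|y_k-y'_k|\big)\Big\}.
\]
Call an event {\em critical} if $\dot h_i(y_k)\ge-\eps$, or if
$h_j(y_k)\le\eps$ for some $j\ne i$. Set $E_\eps(x)=1$ if some
$\eps$-trajectory from $x$ has a critical event. Otherwise let $E_\eps(x)$ be
the supremum of the distances between full $\eps$-trajectories from $x$. This
quantity is nondecreasing in $\eps$ and bounds the error of every simulation
with tolerance $\eps$. The {\em mean error} is the upper integral
\[
\overline E(\eps)=\sum_\alpha\int_{K_\alpha}E_\eps(x)\,dx .
\]

\section*{A Bound for the Mean Error}

\begin{theorem}\label{main}
Assume {\rm (H1)} and {\rm (H2)}, and let $\eps>0$ be small.
\begin{itemize}
\item[a)] If the vector fields, boundary functions and transition maps are real
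analytic, then
\[
\overline E(\eps)\le C\eps ,
\]
where $C$ depends only on the system, $N$ and $T$.
\item[b)] If the flows $\phi^\alpha_t(x)$, boundary functions and transition
maps are polynomials, then $\overline E(\eps)\le\exp(c(N+T))\,\eps$. Both $c$
and the range of $\eps$ depend only on the system.
\item[c)] For $C^\infty$ data, $\overline E(\eps)=O(\eps^\theta)$ for every
$\theta<1$.
\item[d)] For analytic data, replace {\rm (H2)} by the assumption that
$\det\Xi\ne0$ at almost every point of each face where $\Xi$ is defined. Then
$\overline E(\eps)=O(\eps^\theta)$ for some $\theta>0$.
\end{itemize}
\end{theorem}

In case a), the initial points where the error can reach $\lambda\le1$ have
measure at most $C\eps/\lambda$. Taking $\lambda=1$ bounds the set where the
sequence of events can be wrong.

Earlier convergence theorems for general hybrid systems treat one trajectory at
a time. Full order for transversal or generic trajectories goes back to
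Mannshardt \cite{mann} and Tavernini \cite{tav1,tav2}; see also \cite{hww}.
Sanfelice and Teel \cite{st} show that each simulation is near some solution,
without a rate. Burden, Gonzalez, Vasudevan, Bajcsy and Sastry \cite{burden}
obtain a rate for orbitally stable executions, and they allow Lipschitz fields,
controls and accumulating events. These results do not control how the
constants vary with the initial point, and so do not bound the mean error at
any order. Averaged estimates exist for particular models. For noisy
feedforward integrate-and-fire networks, Dou, Chen, Lin and Xiao \cite{dou}
average against the flux through the threshold. Under density and rate
assumptions they obtain a mean square error of order $\Delta$, up to
logarithms, on runs with the correct spike counts, and they bound the other
runs separately. Liu, Peng, Stepin and Tang \cite{lpst} use the flux to discard
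nearly tangent reflections in a convex body. We know of no earlier bound of
full order for the mean error of a general class of hybrid systems.

The difficulty is that an event can magnify an error by $1/|\dot h|$. If one
discards the trajectories with small $|\dot h|$ and multiplies $N$ such factors
for the rest, the resulting exponent tends to zero as $N$ grows. We never form
this product. Instead we fix a set of outcomes and pull it back through the
events, thickening it by $O(\eps)$ at each one. Each thickening adds volume
$O(\eps)$, because the sets meet lines in boundedly many intervals. Each
pullback multiplies the added volume by a bounded factor, because of (H2).

Several ingredients are borrowed. Volume estimates by counting components, and
their transfer to smooth maps by polynomial approximation, come from tame
geometry \cite{yc}. Bounded compression is the hypothesis under which Crippa
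and De Lellis \cite{cdl} prove averaged, logarithmic stability for flows of
Sobolev fields. Integrated oscillations were used for piecewise expanding maps
by Keller \cite{keller} and Saussol \cite{saussol}, and o-minimality was
introduced to hybrid systems in \cite{lps}.

We call a set or function {\em tame} if it is globally subanalytic.
Semialgebraic sets are tame, as are restrictions of analytic functions to
finite unions of closed cubes. We use the following facts \cite{vdd,vdm}. A set
defined from tame sets by Boolean operations and real quantifiers is tame. Tame
sets have cylindrical cell decompositions, and their boundaries have measure
zero. The number of connected components is bounded in any tame family.
Finally, a tame function $r(\lambda)$ that tends to $0$ as $\lambda\downarrow0$
is $O(\lambda^b)$ for some $b>0$.

For $A\subset\R^n$ and $s>0$, let $A_l=A+[-s,s]^l\times\{0\}^{n-l}$, and write
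$A^s=A_n$. Let $b(A)$ be the largest number of components in which any
$A_{l-1}$, for any $s$, meets a line parallel to the $l$th axis.

\begin{lemma}\label{tube}
If $A$ is tame and $A^s$ lies in a cube of side $\ell$, then
$\vol(A^s\setminus A)\le2n\ell^{n-1}b(A)\,s$.
\end{lemma}

\begin{proof}
On a line parallel to the $l$th axis, passing from $A_{l-1}$ to $A_l$ adds
length at most $2s$ for each component. Integrate over the lines and sum over
$l$.
\end{proof}

\section*{Reduction to a Map}

We now replace $\eps$-trajectories by pseudo-orbits of a tame map. The letter
$c$ denotes positive constants that depend only on the system, and $\eps$ is
small in terms of the system.

Choose finite unions of closed cubes $\Omega_\alpha\subset V_\alpha$ and a time
$\tau_0\le1$ with two properties: $\phi_t$ is defined on $\Omega_\alpha$ for
$|t|\le2\tau_0$, and it maps $K_\alpha(\eps_0)$ into the interior of
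$\Omega_\alpha$ for $|t|\le\tau_0$. Divide $[0,T]$ into
$M=\lceil T/\tau_0\rceil$ {\em windows} of length $\tau=T/M$, and put $L=N+M$.
Within a window we use local time $t\in[0,\tau]$. The {\em label} of a state
$x$ is $u=\phi_{-t}(x)$; it is constant along exact solutions. In terms of
labels, the state, boundary functions and transitions are
\[
\hat Y(u,t)=\phi^\alpha_t(u),\qquad \hat H_i=h_i\circ\hat Y,\qquad
\hat\rho_i(u,t)=\phi^\beta_{-t}\big(R_i(\phi^\alpha_t(u))\big).
\]
We restrict $\hat Y$ and $\hat H_i$ to $\Omega_\alpha\times[0,\tau_0]$. We
restrict $\hat\rho_i$ to a finite union of closed cubes that is a neighborhood
of $\{(u,t):0\le t\le\tau_0,\ \phi_t(u)\in S_i\}$.

In parts a), b) and d), let $Y,H_i,\rho_i$ be these same functions. In part c),
let them be polynomials of degree at most $D$ that approximate
$\hat Y,\hat H_i,\hat\rho_i$ within $\eps$ in the $C^2$ norm. After multiplying
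by a cutoff, the simultaneous Jackson theorem \cite{bbl} gives $C^2$ error
$O(D^{2-r})$ for each $r>2$. We may therefore take
\begin{equation}\label{degree}
D\le C_r\,\eps^{-1/(r-2)} .
\end{equation}
In every case $Y,H_i,\rho_i$ are tame and have $C^2$ norms at most $c$.

Let $\cK(s)$ be the set of $(u,t)\in\Omega_\alpha\times[0,\tau]$ with
$H_j(u,t)\ge-s$ for all $j$. For small $s$, (H1) and compactness give the
following on $\cK(s)$. The labels stay a fixed distance from
$\partial\Omega_\alpha$. Where $|H_i|\le s$, we have $|\nabla_uH_i|\ge1/c$.
Where also $|H_j|\le s$, the matrix $(\nabla_uH_i,\nabla_uH_j)$ has singular
values at least $1/c$. In particular,
\begin{equation}\label{proj}
(u,t)\in\cK(s),\ |H_i(u,t)|\le s\quad\Longrightarrow\quad
H_i(u',t)=0\ \mbox{ for some $u'$ with } |u'-u|\le cs ,
\end{equation}
and the same holds with $\hat H_i$ in place of $H_i$.

Put $\delta=c_1\eps$, where $c_1$ is a large constant fixed in Lemmas
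\ref{chain} and \ref{compress}. A {\em mark} $z$ is a point
$(u,t)\in\Omega_\alpha\times[0,\tau]$ together with a {\em type}. The type
records $\alpha$ and one of the rows of Table \ref{marks}. A mark is
{\em admissible} if $(u,t)\in\cK(\delta)$ and, for a face mark,
$\partial_tH_i(u,t)\le\delta$. The table also gives the index, label and time
from which motion continues. For an admissible face mark, $\rho_i$ is defined
by compactness.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|c|c|}\hline
Mark & Condition & New index & New label $\rho(z)$ & New time $t^+(z)$\\ \hline
start & $t=0$ & $\alpha$ & $u$ & $0$\\
tick & $t=\tau$ & $\alpha$ & $Y(u,\tau)$ & $0$\\
face $i$ & $H_i(u,t)=0$ & $\beta(\alpha,i)$ & $\rho_i(u,t)$ & $t$\\ \hline
\end{tabular}
\caption{\label{marks} The three kinds of mark.}
\end{table}

A {\em successor} of an admissible mark $z$ is an admissible tick or face mark
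$(u',t')$, in the new index, such that
\[
|u'-\rho(z)|\le\delta,\qquad t'\ge t^+(z),\qquad
(u',s)\in\cK(\delta)\ \mbox{ for } t^+(z)\le s\le t' .
\]
A {\em chain} is a sequence of admissible marks, each a successor of the one
before.

\begin{lemma}\label{chain}
If $c_1$ is large enough, every $\eps$-trajectory from $x$ gives a chain
$z_0,\dots,z_k$ with $k\le L$, where $z_0$ is the start mark at $x$. The chain
has one face mark for each event and one tick for each completed window. The
mark at the end of an epoch has the local time of that endpoint, and the value
of $Y$ there is within $\delta$ of the endpoint. At the mark of a critical
event, $\partial_tH_i\ge-\delta$ or $H_j\le\delta$ for some $j\ne i$.
\end{lemma}

\begin{proof}
Cut the trajectory at its events and at the ends of windows, placing an event
first when the two coincide. By Gronwall's inequality the label $w(t)$ of the
curve varies by at most $c\eps$ on each piece. If the piece ends a window, take
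the tick $(w(\tau),\tau)$. If it ends with an event on face $i$ at local time
$t'$, then $|H_i(w(t'),t')|\le2\eps$. By (\ref{proj}) there is a face mark
$(u',t')$ with $|u'-w(t')|\le c\eps$. In both cases the label of the mark is
within $c\eps$ of $w(t)$ throughout the piece.

Now $\hat H_j(w(t),t)$ and $\partial_t\hat H_j(w(t),t)$ are the values of $h_j$
and $\dot h_j$ on the curve. Likewise $\hat\rho_i(w(t'),t')$ is the label of
the image of the event point under $R_i$. All these functions are Lipschitz and
lie within $\eps$ of their counterparts without hats. So each required
inequality follows from the definition of an $\eps$-trajectory, with $c\eps$ in
place of $\delta$ and $c$ independent of $c_1$.
\end{proof}

For each $\alpha$, take a cylindrical cell decomposition of $\R^n\times\R$
compatible with $\Omega_\alpha\times[0,\tau]$, with its top and bottom, and
with the zero sets of the $H_i$ in it. Over an open cell
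$Q\subset\Omega_\alpha$, the zero set of $H_i$ consists of disjoint continuous
graphs and possibly some open bands. Each such graph is a {\em sheet} of face
marks. The sets $Q\times\{0\}$ and $Q\times\{\tau\}$ are sheets of start marks
and ticks. Let $X$ be the disjoint union of all sheets. We identify each sheet
with its base $Q$, and write $\nu$ for the resulting Lebesgue measure on $X$.
For $A\subset X$, the thickening $A^\delta$ is formed within each sheet, and
$b(A)$ is the maximum over sheets.

Let $\Lambda$ bound the Lipschitz constants in $u$ of all $H_i$ and
$\partial_tH_i$, and put $\eta=(1+\Lambda)\delta$. A label $v$ is {\em good} if
\begin{itemize}
\item the cube $\{u:|u-v|\le\delta\}$ lies in one open cell of $\Omega_\alpha$,
and
\item whenever $(v,t)\in\cK(\eta)$ and $|H_i(v,t)|\le\eta$, we have
$0<t<\tau$, $|\partial_tH_i(v,t)|>\eta$, and $H_j(v,t)>\eta$ for all $j\ne i$.
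\end{itemize}
A label in $\Omega_\alpha^\delta$ that is not good is {\em bad}. Below, $m$
denotes an upper bound for the number of sheets and for three counts named in
the proofs of Lemmas \ref{bad} and \ref{compress}. It is estimated in the next
section.

\begin{lemma}\label{bad}
The bad labels have volume at most $cm\delta$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the union of the boundaries of the open cells in
$\Omega_\alpha$. It is a null set. If the first condition fails, then
$v\in\Sigma^\delta$. Taking $m\ge b(\Sigma)$, Lemma \ref{tube} bounds the
volume of such labels.

The second condition can fail in three ways. For a fixed $t$, the labels with
$(v,t)\in\cK(\eta)$ and $|H_i(v,t)|\le\eta$ have volume at most $c\eta$. This
covers $t=0$ and $t=\tau$.

Next suppose $|H_i|\le\eta$ and $|H_j|\le\eta$ at $(v,t)\in\cK(\eta)$. Move $t$
to the nearest point of a grid with spacing at most $\eta$ and at most $c/\eta$
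points. The inequalities persist with $c\eta$. At each grid time they define a
set of volume at most $c\eta^2$, because $(H_i,H_j)$ is uniformly submersive in
$u$. The total is at most $c\eta$.

Finally suppose $|H_i|\le\eta$ and $|\partial_tH_i|\le\eta$ at
$(v,t)\in\cK(\eta)$. By (\ref{proj}), $v\in Z^{c\eta}$, where $Z$ is the
projection to the labels of
\[
\{(u,t)\in\cK(c\eta): H_i=0,\ |\partial_tH_i|\le c\eta\}.
\]
The hypersurface $\{H_i=0\}\cap\cK(c\eta)$ has area at most $c$, by the $C^2$
bound and the lower bound on the gradient. On the displayed subset the Jacobian
of the projection is at most $c|\partial_tH_i|\le c\eta$. Hence
$\vol Z\le c\eta$. Take $m\ge b(Z)$ and apply Lemma \ref{tube}.
\end{proof}

\begin{lemma}\label{succ}
If $z$ is admissible and $v=\rho(z)$ is good, then all successors of $z$ lie on
one sheet, over the cell that contains $v$.
\end{lemma}

\begin{proof}
Let $z'=(u',t')$ and $z''=(u'',t'')$ be successors, possibly equal, with
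$t'\le t''$. Both labels lie in the cube about $v$. If both marks are ticks, we
are done. Otherwise we may suppose that $z'$ is a mark on some face $i$: if
$z'$ is a tick, then $t'=t''=\tau$ and we exchange the two. Moving the label
between $v$ and any point of the cube changes $H_j$ and $\partial_tH_j$ by at
most $\eta-\delta$. Hence
\[
(v,s)\in\cK(\eta)\ \mbox{ for } t'\le s\le t'',\qquad
|H_i(v,t')|<\eta,\qquad \partial_tH_i(v,t')\le\eta .
\]

Let $[s_0,s_1]$ be the component of $\{s\in[0,\tau]:|H_i(v,s)|\le\eta\}$ that
contains $t'$. The times in this interval with $(v,s)\in\cK(\eta)$ form a
closed set containing $t'$. This set is also relatively open, since at such
times goodness gives $H_j(v,s)>\eta$ for $j\ne i$. So it is the whole interval.
Goodness now shows that $[s_0,s_1]\subset(0,\tau)$ and that
$\partial_tH_i(v,\cdot)<-\eta$ there. Thus $H_i(v,\cdot)$ falls from $\eta$ to
$-\eta$ on $[s_0,s_1]$, and it is below $-\eta$ just after $s_1$. It follows
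that $t''\in[s_0,s_1]$. So $z''$ is not a tick. Its face is $i$, because the
other $H_j(v,t'')$ exceed $\eta$.

For each $u$ in the cube, $H_i(u,\cdot)$ has negative derivative on $[s_0,s_1]$
and changes sign. It therefore has one zero there, which depends continuously
on $u$. The graph of this zero is connected, contains $z'$ and $z''$, and meets
no open band on which $H_i$ vanishes. Hence it lies in one sheet.
\end{proof}

Call a mark in $X$ {\em regular} if it is admissible and its label is good.

\begin{lemma}\label{compress}
If $c_1$ is large enough, then with $\Gamma=cm^2$ and for every Borel set
$W\subset\R^n$,
\[
\nu\{z\ \mbox{regular}:\rho(z)\in W\}\le\Gamma\vol W .
\]
\end{lemma}

\begin{proof}
On a sheet $t=\sigma(u)$, put $g(u)=\rho(u,\sigma(u))$. We claim that
$|\det Dg|\ge1/c$ at regular marks. This is clear for start marks and ticks.
At a regular face mark, $\partial_tH_i<-\eta$ and $H_j>\eta$ for $j\ne i$. So
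$\sigma$ is differentiable nearby, with
$\nabla\sigma=-\nabla_uH_i/\partial_tH_i$, and
\[
J:=\det\frac{\partial(\rho_i,H_i)}{\partial(u,t)}=\partial_tH_i\cdot\det Dg .
\]
For the functions with hats, at a point $y=\phi_t(u)\in S_i$ with
$\dot h_i(y)<0$, the chain rule gives
\[
D\hat g(u)=D\phi^\beta_{-t}(R_i(y))\;\Xi(y)\;D\phi^\alpha_t(u).
\]
By (H2), $|\hat J|\ge|\partial_t\hat H_i|/c$ at such points. By (\ref{proj}), a
regular face mark is within $c\eps$ of a zero of $\hat H_i$. If $c_1$ is large,
then $\partial_t\hat H_i<0$ and the other $\hat H_j$ are positive at this zero,
so it is such a point. Consequently $|J|\ge|\partial_tH_i|/c-c\eps$ at the
mark, with $c$ independent of $c_1$. Since $|\partial_tH_i|>c_1\eps$, the claim
follows for large $c_1$.

The regular solutions of $g(u)=v$ on a sheet are isolated. Let $m$ bound their
number. Apply the area formula on each of the at most $m$ sheets.
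\end{proof}

We can now define the map. Its domain consists of the regular marks $z$ that
have a successor and for which $\rho(z)$ is good. For such $z$, let $G(z)$ be
the mark with label $\rho(z)$ on the sheet given by Lemma \ref{succ}. Let
$B\subset X$ consist of the admissible marks that are not regular, together
with the regular marks for which $\rho(z)$ is bad. Both $G$ and $B$ are tame.
By Lemmas \ref{bad} and \ref{compress}, taking $\Gamma\ge m$,
\begin{equation}\label{GB}
\nu(G^{-1}A)\le\Gamma\nu(A),\qquad \nu(B)\le c\Gamma m\delta .
\end{equation}
A {\em pseudo-orbit} is a sequence in $X$ with $z_{j+1}\in\{G(z_j)\}^\delta$.
Lemma \ref{succ} shows that {\em a chain starting in $X$ is a pseudo-orbit up
to and including its first mark in $B$}, and throughout if it has no such mark.
By Lemma \ref{chain}, the mark of a critical event is never regular.

\section*{Proof of the Bound}

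We apply the pullback argument to the set $B$ and to the sets $\{\psi>s\}$ and
$\{\psi\le s\}$, for $s\in\R$. Here $\psi:X\to\R$ is the time $t$, a coordinate
of $Y$, or an integer that encodes the type. There are finitely many such
$\psi$, each with range in an interval of length $c$. For any of these sets
$A$, put
\[
P_0(A)=A,\qquad P_k(A)=G^{-1}\big(P_{k-1}(A)^\delta\big).
\]
Thus $P_k(A)$ is the set of points that begin a pseudo-orbit with $z_k\in A$.
Let $m_L\ge1$ bound $b(P_k(A))$ for all these $A$ and all $k\le L$. Write
$G^{-k}A$ for the set of points whose $k$th iterate exists and lies in $A$.

\begin{lemma}\label{pull}
For $k\le L$, $\ \nu(P_k(A)\setminus G^{-k}A)\le cL\,\Gamma^Lm\,m_L\,\delta$.
\end{lemma}

\begin{proof}
Call the left side $\mu_k$, so that $\mu_0=0$. With $P=P_{k-1}(A)$,
\[
P_k(A)\setminus G^{-k}A\ \subset\
G^{-1}\Big((P^\delta\setminus P)\cup(P\setminus G^{-(k-1)}A)\Big).
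\]
Lemma \ref{tube} on each sheet and (\ref{GB}) give
$\mu_k\le\Gamma(cm\,m_L\delta+\mu_{k-1})$. Now use induction.
\end{proof}

Let ${\cal E}=\bigcup_{k\le L}P_k(B)$. By Lemma \ref{pull} and (\ref{GB}),
\begin{equation}\label{exc}
\nu({\cal E})\le cL^2\,\Gamma^{L+1}m\,m_L\,\delta .
\end{equation}
Let $\omega_{k,\psi}(z)$ be the diameter of the set of values $\psi(z_k)$ over
all pseudo-orbits $z_0=z,\dots,z_k$, or zero if there are none. It is at most
the length of the set of $s$ for which $z$ lies in both $P_k\{\psi>s\}$ and
$P_k\{\psi\le s\}$. The sets $G^{-k}\{\psi>s\}$ and $G^{-k}\{\psi\le s\}$ are
disjoint. So for each $s$, a point of this intersection lies in one of two sets
estimated by Lemma \ref{pull}. Integrating over $s$ gives
\begin{equation}\label{osc}
\int_X\omega_{k,\psi}\,d\nu\le cL\,\Gamma^Lm\,m_L\,\delta .
\end{equation}

Almost every $x\in K_\alpha$ lies in an open cell, so its start mark $z$
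belongs to $X$. Suppose $z\notin{\cal E}$. Then every chain of at most $L$
steps from $z$ is a pseudo-orbit that avoids $B$. In particular, no
$\eps$-trajectory from $x$ has a critical event. Compare the chains of two full
$\eps$-trajectories. If their types differ at some step $k$, then
$\omega_{k,\psi}(z)\ge1$ for the function $\psi$ that encodes the type.
Otherwise the chains have equal length, since each stops at its $N$th face mark
or $M$th tick, whichever comes first. The trajectories then have the same
sequence of faces, and corresponding endpoints fall in the same window. In
either case Lemma \ref{chain} gives
\[
E_\eps(x)\le2\delta+\sum_{k\le L}\sum_\psi\omega_{k,\psi}(z).
\]
Combining this with (\ref{exc}), (\ref{osc}) and $\Gamma=cm^2$, we obtain
\begin{equation}\label{total}
\overline E(\eps)\le(cm)^{4L}\,m_L\,\eps .
\end{equation}
It remains to estimate $m$ and $m_L$.

\medskip\noindent{\em Part a).}
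The functions $Y,H_i,\rho_i$ and the cell decomposition do not depend on
$\eps$. Every set counted by $m$ or $m_L$ belongs to one of finitely many tame
families. The parameters are $\eps$, the level $s$, the radius of thickening,
the line, and the label $v$. So $m$ and $m_L$ are bounded independently of
$\eps$, and (\ref{total}) is the assertion.

\medskip\noindent{\em Parts b) and c).}
Now $Y,H_i,\rho_i$ are polynomials of degree at most $D$. Let $a$ denote
exponents that depend only on $n$. We use two results from real algebraic
geometry.
\begin{itemize}
\item Given $s$ polynomials of degree at most $q$ in a fixed number of
variables, cylindrical decomposition and quantifier elimination have polynomial
size. That is, the number of cells, and the number and degrees of the
polynomials describing the output, are at most a fixed power of $2sq$
\cite[Chapters 11 and 14]{bpr}.
\item If $s\ge d$, a subset of $\R^d$ described without quantifiers by $s$
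polynomials of degree at most $q$ has at most $(c_0qs/d)^d$ connected
components, where $c_0$ is absolute \cite{pr}.
\end{itemize}
By the first result there are at most $(cD)^a$ sheets. The sets $\Sigma$, $Z$,
$B$, $\{\psi>s\}$, the regular marks, and the graph of $G$ between two sheets
are defined by formulas whose number of variables depends only on $n$. Each
therefore has a description without quantifiers by $(cD)^a$ polynomials of
degree at most $(cD)^a$. It follows that $m\le(cD)^a$.

To bound $m_L$, we do not eliminate the intermediate points. Fix the sheets
visited by a pseudo-orbit; there are at most $m^{L+1}$ choices. For each
choice, the intersection of a line with a partial thickening of $P_k(A)$ is the
projection of a set in $\R^d$, with $d=2n(L+1)$. Its coordinates are the point
on the line and the labels of the $z_j$ and $G(z_j)$, with unused coordinates
left free. This set is described by $(cD)^ad$ polynomials of degree at most
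$(cD)^a$. Projection does not increase the number of components, so the second
result gives $m_L\le(cD)^{aL}$. Hence
\[
\overline E(\eps)\le(cD)^{aL}\eps .
\]
In part b), $D$ is constant and $L\le c(N+T)$. In part c), (\ref{degree}) gives
$\overline E(\eps)=O(\eps^{1-aL/(r-2)})$, and $r$ is arbitrary.

\medskip\noindent{\em Part d).}
Hypothesis (H2) was used only in Lemma \ref{compress}. Let $X_\lambda$ be the
set of face marks in $X$ at which $\partial_tH_i<0$, the other $H_j$ are
positive, and $|\det Dg|\le\lambda$. These tame sets decrease to a null set as
$\lambda\downarrow0$. So the supremum $r(\lambda)$ of the radii of cubes
contained in $X_\lambda$ tends to zero, and $r(\lambda)=O(\lambda^b)$ for some
$b>0$. On each sheet, $X_\lambda$ lies in the $s$-thickening of its complement
for every $s>r(\lambda)$. Applying Lemma \ref{tube} to that complement, taken
in a large cube, gives $\nu(X_\lambda)=O(\lambda^b)$.

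Outside $X_\lambda$ the area formula applies as before. So the measure in Lemma
\ref{compress} is $O(\lambda^b+\lambda^{-1}\vol W)$ for all small $\lambda$,
and hence $O((\vol W)^{\theta_1})$ with $\theta_1=b/(1+b)$. Thus
$\nu(G^{-1}A)\le C\nu(A)^{\theta_1}$ and $\nu(B)\le C\delta^{\theta_1}$. The
recursion in Lemma \ref{pull} becomes
$\mu_k\le C(\delta+\mu_{k-1})^{\theta_1}$. The rest of the proof is unchanged
and gives $\theta=\theta_1^{L+1}$. This completes the proof of Theorem
\ref{main}. \qed

\section*{Consequences for Integration Algorithms}

Consider an integrator that supplies, in each epoch, a continuous and piecewise
smooth curve with defect $|\dot\gamma-f(\gamma)|\le c\Delta^p$. Taylor methods
of degree $p$ and continuous Runge--Kutta methods of uniform order $p$ have
this property. Events are located on this curve, as in \cite{sgb}: one is
declared at the first time that some $h_i(\gamma(t))$ equals $-\Delta^p$. The
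event point is projected to the nearest point of $\{h_i=0\}$, and $R_i$ is
applied. If the projection is not in $S_i$, the run is abandoned and its error
is counted as $1$. Otherwise the error is the distance to a full exact
trajectory.

\begin{corollary}\label{order}
Under the hypotheses of Theorem \ref{main}a), this algorithm has mean error
$O(\Delta^p)$. It is abandoned, or finds a wrong sequence of events, on a set
of measure $O(\Delta^p)$. If $p>1$, the mean number of steps per unit time
needed for accuracy $\lambda$ is $O(\lambda^{-1/p})$, as for a smooth equation.
\end{corollary}

\begin{proof}
Put $\eps=c_2\Delta^p$ with $c_2$ large. Each epoch starts in its patch and
stays in $K_\alpha(\Delta^p)$. At an event, the left derivative of
$h_i\circ\gamma$ is nonpositive, so $\dot h_i\le c\Delta^p$. The projection
moves the point by at most $c\Delta^p$. If the event is not critical, the
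projection therefore lands in $S_i$, and the transition is accurate to
$c\Delta^p$. So the run is either a full $\eps$-trajectory, or an
$\eps$-trajectory up to a critical event. In both cases its error is at most
$E_\eps(x)$, which proves the first two claims.

For the last claim, let $s(x)$ be the infimum of the numbers $s$ such that all
step sizes $\Delta\le1/s$ give error less than $\lambda$. Since $E_\eps$ is
monotone in $\eps$, the set $\{s(x)>s\}$ has outer measure at most
$C\min\{1,s^{-p}/\lambda\}$. Integrate over $s$.
\end{proof}

A cheaper rule inspects the boundary functions only at mesh points. It searches
within a step only for those functions that have passed the threshold at its
end. A function that passes inspection at both ends of a step dips below the
threshold by at most $c\Delta^2$ in between. The same proof therefore gives
mean error $O(\Delta^{\min(p,2)})$. The next section shows that this loss of
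order is real.

\section*{An Example: Colliding Balls}

Consider any number of identical hard balls of unit mass in a rectangular box
wider than one ball. Let $q$ collect their centers and $v$ their velocities,
and let them move in an analytic potential $\Phi$, so that
$f(q,v)=(v,-\nabla\Phi(q))$. There is a boundary function $h_i(q)$ for each
pair of balls, namely the squared distance of their centers minus the squared
diameter. There is an affine one for each ball and wall. On the face $h_i=0$,
the unit normal $\mathbf n$ is a constant multiple of $\nabla h_i$. The impact
law with restitution coefficient $0<e\le1$ is then the polynomial map
\[
R_i(q,v)=\big(q,\ v-(1+e)(v\cdot\mathbf n)\,\mathbf n\big).
\]
To make the patch compact, add the boundary function
$h_0=E_0-\frac12v\cdot v-\Phi(q)$ with the identity transition. Here $E_0$
exceeds the maximum of $\Phi$ over all configurations. Impacts do not increase
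the energy, so they preserve the patch.

Two simultaneous contacts either involve different sets of balls, or involve
one ball and two perpendicular walls. In both cases their gradients are
independent. The function $h_0$ is the only one that depends on $v$, and
$v\ne0$ where it vanishes. Thus (H1) holds. Since $\dot h_0=0$, (H2) asks
nothing of that face. At an impact, $\Xi$ maps the tangent space of the face to
that at the image point with determinant $-e$. It also multiplies the normal
component of $f$ by $-e$. Hence $\det\Xi=e^2$, although $\Xi$ is unbounded near
grazing collisions of two balls, and (H2) holds.

By Corollary \ref{order}, a method of order $p$ reproduces the first $N$
collisions with mean error $O(\Delta^p)$. This average includes the initial
states that lead to nearly grazing or nearly triple collisions, and those whose
collisions later accumulate. Under uniform gravity the flow is polynomial, and
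the mean error at tolerance $\eps$ is at most $\exp(c(N+T))\,\eps$.

Now take two disks in the plane with $\Phi=0$, and inspect only at mesh points.
Choose a short time $T$ and initial states away from the walls, with relative
speed between $1$ and $2$. Free flight is integrated exactly. If the impact
parameter is below its grazing value by less than a small multiple of
$\Delta^2$, the freely moving disks would overlap for a time less than
$\Delta/2$. Such states have measure of order $\Delta^2$. As the starting
position moves along the line of relative motion, a fixed fraction of them have
no mesh point during the overlap, and the collision is missed. So under this
rule the mean order is at most two, whatever the order of the integrator.

A planar system shows the limits of the theorem itself. Take $f=(1,0)$ on the
patch
\[
x_1\ge0,\qquad -1\le x_2\le1,\qquad x_1\pm x_2\le2 .
\]
Use the identity transition on the faces $x_2=\pm1$, and
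$R_\pm(x)=(0,r_\pm(x_2))$ on the faces $x_1\pm x_2=2$. Then
$\det\Xi=r_\pm'(x_2)$. Take $T=2N$, which leaves time for $N$ events.
\begin{itemize}
\item Let $r_\pm=2x_2\mp1$, so that part b) applies. The sequence of faces
changes at $2^N-1$ equally spaced values of $x_2$, and $E_\eps=1$ within $\eps$
of these values. Hence $\overline E(\eps)\ge\min\{1,2^N\eps\}/c$. Neither the
order $\eps$ nor the exponential growth in $N$ can be improved. Moreover, the
$L^q$ norm of $E_\eps$ is at least of order $\eps^{1/q}$, so full order fails
for every $q>1$.
\item Let $r_\pm=x_2^3$ and $N\ge2$. If $|x_2|^3<\eps$, the second event can
occur on either slanted face. Hence $\overline E(\eps)\ge\eps^{1/3}/c$, and
(H2) cannot be dropped from part a).
\item Let $r_\pm=0$ and $N\ge2$. The second event can occur on either slanted
face from every initial point, so $\overline E(\eps)$ does not tend to zero.
Some condition on the determinant is therefore needed in part d).
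\end{itemize}

\section*{Conclusions}

We have shown that grazing and simultaneous events cost no order of accuracy in
the mean, for analytic hybrid systems whose transitions compress volume by a
bounded factor. For $C^\infty$ systems they cost an arbitrarily small amount.
The design principle of \cite{bgm}, that standard algorithms should be used
unchanged, is thus supported by an optimal error estimate, provided that events
are sought throughout each step.

Two directions remain open. First, the theorem concerns a fixed number of
events and says nothing about continuation past their accumulation. The
constant in part a) is not explicit, and we do not know whether the small loss
in part c) is necessary. Second, we have not treated transitions that lose
rank, such as plastic impacts. Nor have we treated patches that remember the
initial point of an epoch, as in the hopping robot of \cite{bgm}. The last
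planar example shows that a loss of rank can destroy convergence altogether, so
a theorem for such systems will require a different hypothesis.

\end{document}
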